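\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\cc{\mathbb C}\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\cp{\mathbb{CP}}
\def\mcn{\mathcal N}\def\var{\varepsilon}\def\la{\lambda}
\def\ord{\operatorname{ord}}

\title{On polynomially integrable planar projective billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective billiard is a planar curve with a transversal line field, which prescribes a reflection law. Billiards on surfaces of constant curvature are examples, but a general projective billiard does not even conserve an energy. Glutsyuk classified the projective billiards with a rational $0$-homogeneous integral, which amounts to two independent polynomial integrals, and posed the problem of classifying those with at least one. We solve this problem for $C^2$-smooth curves with nonzero curvature. If the curve contains no conical arc, then the algebra of polynomial integrals is either trivial or generated by one form of degree 1, 2, 3, 4 or {\bf 6}. Degrees 1 and 2 give the central and the Cayley--Klein billiards. Degrees 3 and 4 give the solutions of an explicit first order differential equation. Degree 6 occurs for exactly one billiard, on a cuspidal cubic. The main step is a theorem on dual billiards: with this single exception, one invariant algebraic curve of degree at least five forces the table to be a conic.
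\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and brief description of main results}

The Birkhoff Conjecture says that an integrable convex planar billiard is an ellipse. Its polynomial version, due to Bolotin \cite{bo1,bo2}, concerns billiards on surfaces of constant curvature that have an integral polynomial in the velocity and independent of the energy. Bialy, Mironov and Glutsyuk \cite{bm1,bm2,g1} proved that the nonlinear boundary arcs of such a billiard are conical.

Tabachnikov \cite{t1} found a common framework for these billiards. A {\it projective billiard} is a curve $C\subset\rr^2$ with a continuous transversal line field $\mcn$. A point moves with constant velocity $v$ in a domain adjacent to $C$. When it reaches $x\in C$, its velocity is transformed by the linear involution equal to $1$ on $T_xC$ and to $-1$ on $\mcn(x)$. This motion is the {\it projective billiard flow.} A {\it polynomial integral} is a first integral of the flow that is polynomial in $v$, with coefficients depending smoothly on $x$. It is classical, see \cite{bo2,kt}, that a function of this kind which is constant under free motion is a polynomial with constant coefficients in the {\it moment}
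$$M=\mathbf r\times(v_1,v_2,0)=(-v_2,v_1,\Delta),\qquad \mathbf r=(x_1,x_2,1),\quad \Delta=x_1v_2-x_2v_1.$$
Thus polynomial integrals are the polynomials in $M$ that are invariant under all the reflections. They form a graded algebra.

In constant curvature the energy is one polynomial integral, and Bolotin's question is about a second one. For projective billiards the first one is already in question. Glutsyuk \cite[problem 1.4]{g3} asked for a classification of the projective billiards that have a nonconstant polynomial integral.

We give this classification for curves with nonzero curvature (Theorem \ref{tmain} and its addendum). Away from conics there are two classical families, two families with cubic and quartic integrals, and one sporadic billiard with an integral of degree six. The theorems stating that two integrals force a conic are special cases, and our proof does not use them.

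\subsection{Previous results: rationally integrable projective billiards}

\begin{theorem}\label{tgl} {\rm\cite[theorem 1.26]{g2}} Let a projective billiard on a nonlinear $C^4$-smooth germ of curve have a nonconstant integral that is a rational $0$-homogeneous function of $M$. Then the curve is a conic. The line field is either defined by a dual pencil of conics, or projectively equivalent to one of the explicit exotic fields 2a)--2d) listed in loc.\ cit. All these billiards have such an integral.
\end{theorem}

The piecewise smooth version is proved in \cite{g3}. The proof of Theorem \ref{tgl} relies on the foliation by level curves of the integral. In the dual plane the curve dual to the table is one of its leaves. A single polynomial integral gives no foliation, but only one invariant algebraic curve, which in general does not contain the dual to the table.

\subsection{Main results: classification of polynomially integrable billiards}

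Let $C$ be $C^2$-smooth with nonzero curvature, and let $\mathbf r(t)$ parametrize it. The vector function $\gamma=\mathbf r\times\mathbf r'$ parametrizes the dual curve, which we also denote by $\gamma$. The line $\mcn(x)$ is directed by a vector whose moment is
$$Y=\gamma'+y_0\gamma,$$
so the line field is encoded by a function $y_0(t)$. For a form $F(M)$ of degree $m$ write
$$F(\gamma+s\gamma')=\Phi_0+\Phi_1s+\dots+\Phi_ms^m.$$

\begin{theorem}\label{tmain} Consider a projective billiard on a connected $C^2$-smooth curve $C$ with nonzero curvature that contains no conical arc. Let it have a nonconstant polynomial integral. Then the algebra of its polynomial integrals is $\rr[F]$, where $F$ is a square-free form of degree $m\in\{1,2,3,4,6\}$. One of the following cases takes place.

1) $m=1$. The curve is arbitrary. The lines of the field $\mcn$ pass through one point, possibly infinite.

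2) $m=2$. The curve is arbitrary. The field $\mcn$ is its normal field in the Cayley--Klein geometry defined by $F$: the vectors $Y$ and $\gamma$ are $F$-orthogonal.

3) $m=3$ or $4$. The dual curve satisfies the first order differential equation
\begin{equation}\label{ode} m^2\Phi_0^2\Phi_3-m(m-2)\Phi_0\Phi_1\Phi_2+\tfrac13(m-1)(m-2)\Phi_1^3=0.\end{equation}
The line field is given on a dense set by
\begin{equation}\label{field} y_0=-\frac{\Phi_1}{m\Phi_0}\ \text{ if }\Phi_0\neq0;\qquad y_0=-\frac{\Phi_3}{(m-2)\Phi_2}\ \text{ on arcs where }\Phi_0\equiv0.\end{equation}

4) $m=6$. Up to a projective transformation, $C$ is an arc of the cubic $x_2=x_1^3$, the field $\mcn$ is directed by the vector $(13,\,3x_1^2)$, and
\begin{equation}\label{sextic} F=(27v_1\Delta^2-4v_2^3)(27v_1\Delta^2+320v_2^3).\end{equation}

Conversely, every billiard described in 1)--4) has the integral $F$.
\end{theorem}

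\noindent{\bf Addendum to Theorem \ref{tmain}.} {\it On a conical arc every line field has a quadratic integral $Q$, the equation of the dual conic. There is a polynomial integral outside $\rr[Q]$ if and only if the billiard is one of those in Theorem \ref{tgl}.}

\begin{example} Take a smooth real cubic or quartic $\{F=0\}$ with an oval that has no inflection points. Along the oval $\Phi_0=\Phi_1=0$ and $\Phi_2\neq0$. In a suitable affine chart its dual is a closed strictly convex analytic curve, and (\ref{field}) defines a transversal field on the whole of it. Thus Case 3) contains closed convex tables that are not ellipses.
\end{example}

\begin{example}\label{exsix} Let us check Case 4). The maps $(x_1,x_2)\mapsto(cx_1,c^3x_2)$ preserve the billiard and multiply $F$ by constants. So it suffices to consider $x=(1,1)$. For $v=u(1,3)+s(13,3)$ the form (\ref{sextic}) is a constant multiple of $s^2(u^2-9s^2)(3u^2+5s^2)$, which is even in $s$.
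\end{example}

We deduce Theorem \ref{tmain} from a statement on dual billiards. A {\it dual billiard} \cite{t2,g2} is a curve $\gamma$ in the projective plane together with nontrivial projective involutions $\sigma_P$ of its tangent lines $L_P$ such that $\sigma_P(P)=P$.

\begin{definition} A reduced algebraic curve $X\subset\cp^2$ is {\it invariant} for a dual billiard if $\sigma_P(X\cap L_P)=X\cap L_P$ for generic $P\in\gamma$. The curve $X$ may be reducible, and it may contain $\gamma$.
\end{definition}

\begin{theorem}\label{tdual} Let a dual billiard on an irreducible algebraic curve $\gamma\subset\cp^2$ of degree at least three have an invariant curve $X$ of degree at least five. Then in suitable homogeneous coordinates
$$\gamma=\{z_0^2z_2=z_1^3\},\qquad X=\gamma\cup\{z_0^2z_2=-80z_1^3\}.$$
\end{theorem}

Algebraicity of $\gamma$ is no restriction, by Proposition \ref{palg}. The two results together give the following.

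\begin{corollary} Let the dual to a projective billiard on a $C^2$-smooth curve with nonzero curvature have an invariant curve of degree five or of degree at least seven. Then every arc of the table contains a conical arc.
\end{corollary}

Unions of level curves of a rational integral are invariant curves of arbitrarily high degree. So the corollary gives a new proof that the curve is conical in Theorem \ref{tgl} and in Bolotin's Conjecture.

\subsection{Plan of proofs}

Step 1. In Section 2 we pass to dual billiards, prove algebraicity, and deduce Theorem \ref{tmain} from Theorem \ref{tdual}.

Step 2. In Section 3 we attach to each local branch of $\gamma$ two rational numbers $\rho$ and $S$, and we find their sums over all branches.

Step 3. At each branch the billiard degenerates to a quasihomogeneous model, and $X$ degenerates to a finite symmetric configuration on a line. In Section 4 we classify these configurations, using $\ell$-adic absolute values. The number $-80$ appears here.

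Step 4. In Section 5 we prove local inequalities between $S$ and $\rho$. If the table has a singular branch, the billiard produces a formal vector field that is tangent to $X$ and preserves an area form. This forces the branches of $X$ to be very close to each other.

Step 5. In Section 6 we sum the local inequalities and obtain a contradiction, unless the pair $(\gamma,X)$ is the exceptional one.

\subsection{Historical remarks}

The third order expansion along tangent lines, which underlies (\ref{ode}), goes back to Tabachnikov \cite{t2} and Bialy--Mironov \cite{bm1}. The idea of studying a singular branch through a quasihomogeneous model and concluding by Pl\"ucker's formulas comes from Glutsyuk--Shustin \cite{gs} and Glutsyuk \cite{g1,g2}. There the model has a first integral, while here it only has a finite invariant set. The progressions in Lemma \ref{llight} include the local models of the exotic billiards of \cite{g2}, whose geometry is studied in \cite{g5}. The integral $Q$ in the addendum corresponds to Tabachnikov's invariant area form for projective billiards on conics \cite{t1}.

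Invariant curves are dual to the complex caustics of \cite{g4}. It is deduced there from the solution of Bolotin's Conjecture that in constant curvature a billiard with a complex caustic is conical. Theorem \ref{tdual} shows what replaces this statement for projective billiards.

A proof of the Euclidean Birkhoff Conjecture near the boundary was recently announced in \cite{oai}; we do not use it. We do not treat Tabachnikov's extension \cite{t2} of that conjecture to non-algebraic foliations, nor the gluing of arcs and segments into piecewise smooth tables.

\section{Reduction to algebraic dual billiards. Proof of Theorem \ref{tmain}}

For $x\in C$ the map $v\mapsto M$ identifies $T_x\rr^2$ with the plane spanned by $\gamma$ and $\gamma'$. Its projectivization is the line $L_P$, $P=[\gamma]$. The reflection becomes $\gamma+sY\mapsto\gamma-sY$. Parametrize $L_P$ by $y\mapsto[\gamma'+y\gamma]$. Then $P$ corresponds to $y=\infty$, and we get the dual billiard $\sigma_P(y)=2y_0-y$.

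Let $F$ be a square-free form of degree $m$, and let $X=\{F=0\}\subset\cp^2$. Near each point of an open dense subset of $\gamma$ one of two cases holds.

{\bf Case I:} $P\notin X$, and $L_P$ meets $X$ in $m$ distinct points. Set $n=m$.

{\bf Case II:} $\gamma\subset X$, and $L_P$ meets $X$ doubly at $P$ and in $m-2$ other distinct points. Set $n=m-2$.

\noindent Indeed, if the lines $L_P$ are not transversal to $X$ along an arc, then this arc lies in $X$, by biduality. In both cases $F(\gamma'+y\gamma)=\sum\Phi_iy^{m-i}$ has degree $n$ and simple roots. The curve $X$ is invariant if and only if these roots are symmetric about $y_0$. In that case $y_0$ is their mean, and $F(Y+y\gamma)$ has the parity of $n$, hence of $m$. Then $F(\gamma+sY)$ is even in $s$. Thus
\begin{equation}\label{equiv} X\text{ is invariant}\iff F\text{ is an integral.}\end{equation}

\begin{proposition}\label{palg} If $X$ is invariant and $m\geq5$, then every arc of $\gamma$ contains an arc of an algebraic curve.
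\end{proposition}

\begin{proof} Suppose that some arc contains no algebraic subarc. Choose a subarc for which the Zariski closure $V$ of the set of flags $(P,L_P)$ is minimal. Then $V$ is irreducible and dominates the space of lines. For a generic flag $(P,L)\in V$ we have $P\notin X$, and the $m$ points of $X\cap L$ are permuted by an involution $\sigma$ fixing $P$. This involution depends rationally on the flag.

Let $X_1$ be a component of $X$ of degree at least two. Consider the quadruples $(P,L,A,A')$, where $(P,L)\in V$ is generic and $A\neq A'$ lie in $X_1\cap L$. Each irreducible component $Z$ of this variety dominates $X_1\times X_1$. So it contains open sets on which $A$ and $A'$ are arbitrarily close to a given generic point of $X_1$. There the other points of $X\cap L$ stay apart from $A$ and from each other.

If a sequence of involutions preserving $X\cap L$ degenerates, then at least $m/2>2$ points collide. Hence on our open sets $\sigma$ stays in a compact family. It therefore preserves the only close pair $\{A,A'\}$, and it cannot fix both points. So $\sigma(A)=A'$ on $Z$. This holds for every $Z$, so $X_1$ is a conic whose two points on $L$ are exchanged.

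It follows that $\sigma$ permutes the linear components of $X$. Thus $X$ is a union of at least three invariant curves, each of them a conic, a pair of lines or a line. Let $Q_1$, $Q_2$ be quadratic forms defining two of them. The function $Q_1/Q_2$ is $\sigma_P$-invariant on $L_P$, so its derivative along $L_P$ vanishes at $P$. Hence it is constant on a subarc of $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain} and its addendum, modulo Theorem \ref{tdual}] The zero curve of a homogeneous integral is invariant. By (\ref{equiv}), the square-free part $F$ of that integral is again an integral.

Let $m\geq5$. Invariance of $X$ is an algebraic condition, so it extends from an algebraic arc to its Zariski closure. By Proposition \ref{palg} and Theorem \ref{tdual}, $X$ is the exceptional sextic, and a dense set of arcs of $\gamma$ lies in its first component. (The two components are distinguished, since $-80\neq-1/80$.) By continuity the whole of $\gamma$ lies there. This real cuspidal cubic can be put in normal form over $\rr$, and $X$ determines the involutions. The substitution $(z_0,z_1,z_2)=(\Delta/2,v_2/3,v_1)$ identifies the billiard with that of Example \ref{exsix}.

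In particular, all invariant curves have degree at most six. If two homogeneous integrals had a nonconstant ratio $F_1^i/F_2^j$ of degree zero, its level curves would form invariant curves of arbitrarily high degree. Hence every homogeneous integral is a constant times a power of $F$.

Let $m\leq4$. One or two points are always symmetric about their mean. Three or four points are symmetric if and only if their third central moment vanishes. In Case I the latter condition is (\ref{ode}). In Case II we have $n\leq2$, and (\ref{ode}) holds trivially. The mean is given by (\ref{field}). For $m=1$ it satisfies $F(Y)=0$, and for $m=2$ it makes $Y$ orthogonal to $\gamma$. This gives Cases 1)--3) and their converses.

Finally, if $\gamma=\{Q=0\}$ is a conic, then $Q(\gamma+sY)=Q(Y)s^2$ is even. A homogeneous integral $F\notin\rr[Q]$ gives the nonconstant rational integral $F^2/Q^{\deg F}$. Conversely, the level curves of a rational integral give polynomial integrals, by (\ref{equiv}).
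\end{proof}

\section{Local invariants of branches and two global identities}

From now on $\gamma$ and $X=\{F=0\}$ are as in Theorem \ref{tdual}, and $m=\deg F\geq5$. We keep the division into Case I ($\gamma\not\subset X$, $n=m$) and Case II ($\gamma\subset X$, $n=m-2$). Let $\Gamma$ be the normalization of $\gamma$, and let $g$ be its genus. Let $d\geq3$ and $d^*\geq3$ be the degree and the class of $\gamma$.

At a point $b\in\Gamma$ choose homogeneous coordinates and a local parameter so that
$$\gamma(t)=(1,\,t^q,\,\varphi(t)),\qquad \varphi(t)=t^p+\dots,\quad p>q.$$
Set $k=p-q$ and $h=\gcd(p,q)$. Then $q$ is the multiplicity of the branch, $k$ is that of the dual branch, and $p\leq\min(d,d^*)$. Pl\"ucker's formulas read
\begin{equation}\label{pluck}\sum_b(q-1)=2d+2g-2-d^*,\qquad\sum_b(k-1)=2d^*+2g-2-d.\end{equation}
We parametrize the tangent lines by
\begin{equation}\label{pi}\pi(t,\alpha)=\alpha\gamma-t\gamma'=\big(\alpha,\ (\alpha-q)t^q,\ \alpha\varphi-t\varphi'\big),\end{equation}
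and set $f=F\circ\pi$. The polynomial $f(t,\cdot)$ has $n$ distinct {\it roots} $\alpha_1(t),\dots,\alpha_n(t)$, which are Puiseux series. Let $\rho(t)$ be their mean. The roots are permuted by the involution
$$\sigma(t,\alpha)=(t,\,2\rho(t)-\alpha).$$

In the chart $z=z_1/z_0$, $w=z_2/z_0$ write the branches of $X$ at the origin, other than $z=0$, as Puiseux series $w=\varphi_i(t)$, $z=t^q$. Call such a series {\it close} if $\varphi_i=t^p+o(t^p)$ and $\varphi_i\neq\varphi$.

\begin{lemma}\label{lunb} The function $\rho(t)$ is holomorphic at $0$. Set $\rho=\rho(0)$ and
$$a=p+q-3\rho.$$
Unbounded roots exist if and only if there is a close series. In this case $a<0$, and each unbounded root has order $a/3$.
\end{lemma}

\begin{proof} Put $x=1/\alpha$. The point $[\pi(t,\alpha)]$ has $z=\tau^q$, $\tau=t(1-qx)^{1/q}$, and $w=\varphi(t)-xt\varphi'(t)$. If $x\to0$, then $w/\tau^p\to1$. So unbounded roots come only from close series.

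Let $\varphi-\varphi_i=ct^{p+j}+\dots$, $c\neq0$, $j>0$. The equation $w=\varphi_i(\tau)$ is $\varphi(\tau)-w=\varphi(\tau)-\varphi_i(\tau)$. After division by $t^p$ it becomes
$$\frac{pk}2\,x^2\Big(1-\frac{k-q}3\,x+\dots\Big)=c\,t^j\big(1-(p+j)x+\dots\big).$$
Here the coefficients of the series in $x$ depend on $t$, and we display their limits. This equation has two small solutions. The corresponding roots have order $-j/2$, and their mean tends to
$$\frac12\Big(p+j-\frac{k-q}3\Big)=\frac{p+q}3+\frac j2.$$
Hence the meromorphic function $\rho(t)$ is bounded. Therefore $\sigma$ permutes the roots of a given negative order $-j/2$, and their mean is $\rho(t)$. This gives $-j/2=a/3$.
\end{proof}

Let $\kappa$ be the average of $\ord(\alpha_i-\alpha_j)$ over all pairs $i\neq j$, and set
$$S=\kappa+2\rho-q.$$
At all but finitely many points $q=k=\kappa=1$ and $\rho=S=0$.

\begin{lemma} One has
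\begin{equation}\label{sums}\sum_bS=d^*,\qquad\sum_b(\rho+k-1)=2d^*+2g-2.\end{equation}
\end{lemma}

\begin{proof} In the coordinate $y$ of Section 2 the roots are $y_i=-\alpha_i/t$. Multiplying the lift $\gamma$ by a function $u$ replaces each $y_i\,dt$ by $y_i\,dt-du/u$. Hence $\prod_{i\neq j}\big((y_i-y_j)\,dt\big)$ is a nonzero meromorphic $n(n-1)$-differential on $\Gamma$, and $\sum(\kappa-1)=2g-2$.

Let $l$ be a linear form. For the global lift $\gamma/l(\gamma)$ the mean of the $y_i\,dt$ is a meromorphic $1$-form on $\Gamma$. Its residue at $b$ is $\ord l(\gamma)-\rho$. Hence $\sum\rho=d$. These two equalities and (\ref{pluck}) give (\ref{sums}).
\end{proof}

\section{The quasihomogeneous model. Symmetric configurations}

\subsection{Limits of the roots}

Give $z_0,z_1,z_2$ the weights $0,q,p$. The lowest weight part of $F$ has the form
$$F_*=\mathrm{const}\cdot z_0^{e_0}z_1^{e_1}z_2^{e_2}\prod_{c\neq0}\big(z_0^{k/h}z_2^{q/h}-c\,z_1^{p/h}\big)^{\mu_c}.$$
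By (\ref{pi}), the limits of the bounded roots are the zeros of $F_*(\alpha,\alpha-q,\alpha-p)$, with multiplicities. Denote the set of these limits by $\Sigma$. The roots with a given limit form a {\it cluster.} The set $\Sigma$, with its multiplicities, is symmetric about $\rho$.

The {\it special points} $0,q,p$ have multiplicities $e_0,e_1,e_2$. The rest of $\Sigma$ is a union of {\it fibers}
$$\Sigma_c=\{\alpha\in\cc:R(\alpha)=c\},\qquad R=\frac{\alpha^{k/h}(\alpha-p)^{q/h}}{(\alpha-q)^{p/h}},\quad c\neq0.$$
The logarithmic derivative of $R$ is
\begin{equation}\label{logR}\frac{R'}R=\frac{pqk/h}{\alpha(\alpha-q)(\alpha-p)}.\end{equation}
So $\Sigma_c$ consists of $p/h$ distinct points if $c\neq1$, and of $p/h-2$ distinct points if $c=1$. Each point of $\Sigma_c$ has multiplicity $\mu_c$. The sum of the points of any fiber is rational. Together with the proof of Lemma \ref{lunb}, this shows that $\rho$ is rational.

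The exponent $\mu_1$ is the number of series $\varphi_i=t^p+o(t^p)$. In Case II the branch $b$ itself supplies $h$ of them. Hence, by Lemma \ref{lunb},
\begin{equation}\label{mu1}\text{if }a\geq0,\text{ then }\mu_1=0\text{ in Case I, and }\mu_1=h=1\text{ in Case II.}\end{equation}

\begin{lemma}\label{lnewt} 1) If $0\notin\Sigma$, then $e_2\leq1$.

2) If $p\notin\Sigma$, then the roots of the cluster at $0$ are $O(t^q)$.

3) If $\Sigma=\{0,p\}$ and $\mu_1=0$, then $k<q$, and any two roots of one cluster differ by $O(t^{q-k})$.
\end{lemma}

\begin{proof} 1) Since $e_0=0$, the form $F_*$ contains the monomial $z_1^{m-e_2}z_2^{e_2}$. Every monomial of degree $m$ with a smaller exponent of $z_2$ has smaller weight. So $z_2^{e_2}$ divides the square-free form $F$.

2) The lowest term of $F(z_0,z_1,0)$ is a multiple of $z_0^{e_0}z_1^{m-e_0}$. So exactly $e_0$ points of intersection of $X$ with the tangent line at $\gamma(t)$ stay away from $\gamma(0)$. For them $z=t^q(\alpha-q)/\alpha$ stays away from zero, that is, $\alpha=O(t^q)$.

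3) Here $F_*=(z_0z_2)^{m/2}$. Each other monomial of $F$ is $F_*\,z_0^{-u}z_1^{u+v}z_2^{-v}$, with $u+v\geq0$ and with weight excess $qu-kv>0$. Thus $u>0$. Some monomial has $v>0$, since $z_2^2$ does not divide $F$. Let $\tau>0$ be the maximum of $v/u$.

We use Newton polygons. The distances from the roots of the first cluster to the point $z_0=0$ have least order $q-k\tau$. The distances from the roots of the second cluster to the point $z_2=0$ have least order $(q-k\tau)/\tau$. In both cases the leading coefficients are the zeros of a polynomial formed by $F_*$ and the monomials with $v=\tau u$.

If $\tau>1$, none of these monomials has $v=1$. So the zeros of the second polynomial have sum zero, and they do not all vanish. Then two roots of the second cluster differ by a term of order $(q-k\tau)/\tau<q-k\tau$. This is impossible, since $\sigma$ exchanges the clusters. If $\tau<1$, none of the monomials has $u=1$, and the same argument applies with the clusters interchanged. So $\tau=1$.
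\end{proof}

\subsection{Classification of symmetric configurations}

Pass to the coordinate $\beta=(\alpha-q)/h$, and set $\delta=(\rho-q)/h$. In this subsection we write $k,q,p$ for $k/h,q/h,p/h$, and we assume $k\neq q$. Thus $k$ and $q$ are coprime, $p\geq3$, the special points are $-q,0,k$, and
$$R=\frac{(\beta+q)^k(\beta-k)^q}{\beta^p}.$$
A {\it configuration} is a nonempty finite union of fibers and special points that is symmetric about $\delta$. Every configuration is a disjoint union of minimal ones. The substitution $(k,q,\beta,\delta)\mapsto(q,k,-\beta,-\delta)$ preserves this setting.

\begin{theorem}\label{tconf} Up to the latter substitution, a minimal configuration that contains a fiber is one of the following:

(i) $(k,q)=(3,1)$: the fiber $\Sigma_1$, with $\delta=-\frac23$;

(ii) $(k,q)=(2,1)$: the fiber $\Sigma_1=\{-\frac23\}$, alone or together with one of the special points $-1,0,2$, with $\delta=-\frac23,-\frac56,-\frac13,\frac23$ respectively;

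(iii) $(k,q)=(2,1)$: the set $\Sigma_1\cup\Sigma_{-80}$, with $\delta=-\frac16$;

(iv) $(k,q)=(2,1)$: the set $\{-1\}\cup\Sigma_{-27}$, with $\delta=-\frac14$.
\end{theorem}

\begin{proof} In this proof $\Sigma$ denotes the minimal configuration. Write $R=1+\sum_{i\geq2}E_i\beta^{-i}$. By (\ref{logR}),
\begin{equation}\label{Ei} 2E_2=-pqk,\qquad 3E_3=-pqk(k-q),\qquad iE_i\in pqk\,\zz.\end{equation}
Call the fibers with $c\neq1$ {\it generic.} The points of a generic fiber have sum $0$, and those of $\Sigma_1$ have sum $-\frac23(k-q)$. Let $j$ be the number of generic fibers in $\Sigma$. Let $\var,\var_-,\var_0,\var_+\in\{0,1\}$ indicate whether $\Sigma$ contains $\Sigma_1,-q,0,k$. Then
\begin{equation}\label{mean}|\Sigma|=jp+\var(p-2)+\var_-+\var_0+\var_+,\qquad|\Sigma|\,\delta=k\var_+-q\var_--\tfrac23(k-q)\var.\end{equation}
By minimality, the mirror image of each special point of $\Sigma$ lies in a fiber.

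If $\var=\var_\pm=0$, then $\delta=0$, so the numbers $1/\beta$, $\beta\in\Sigma\setminus\{0\}$, have sum zero. But their sum over each fiber is $q/k-k/q\neq0$. Hence
\begin{equation}\label{extra}\Sigma\text{ contains }\Sigma_1\text{ or one of the points }-q,\ k,\end{equation}
and then $\delta\neq0$ by (\ref{mean}).

\smallskip
{\bf Claim 1.} {\it If $p\geq4$, then either $2\delta\in\zz$, or (i) holds. If $p=3$, then $12\delta\in\zz$.}

\smallskip
Let a prime $\ell$ divide the denominator of $2\delta$. Extend the $\ell$-adic absolute value to $\cc$, and set $r=|2\delta|\geq\ell$. The symmetry exchanges the disjoint discs
$$D_0=\{|\beta|<r\},\qquad D_1=\{|\beta-2\delta|<r\}.$$
So they contain equally many points of $\Sigma$. The special points lie in $D_0$.

By (\ref{Ei}) we have $|E_i/E_2|\leq|2/i|$. So $|E_i|r^{-i}<|E_2|r^{-2}$ for $i\geq3$, except for a possible equality when $i=r=3$. Put $\beta=2\delta y$ in the equation of a fiber, and reduce it modulo the maximal ideal. We get a nonzero polynomial
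$$y^{p-3}(Ay^3+By+B').$$
Here $B'\neq0$ only if $r=3$ and $B\neq0$. For the fiber $\Sigma_1$ we have $A=0$. If $\ell$ is odd, all nonzero roots of this polynomial are simple. The points of $D_0$ and $D_1$ correspond to the roots $y=0$ and $y=1$.

Let $r\neq3$. Then $\Sigma_1\subset D_0$. A generic fiber has at least $p-2$ points in $D_0$. It has at most one point in $D_1$ if $\ell$ is odd, and at most two if $\ell=2$. In view of (\ref{extra}), this contradicts the equality of the two counts, unless $\ell=2$ and $p=3$.

In the latter case take $(k,q)=(2,1)$. The generic fibers are given by
\begin{equation}\label{cubfib}\beta^3=e(3\beta+2),\qquad e=(1-c)^{-1}.\end{equation}
Each of them has a point with $|\beta|\leq1$, and its three points have sum zero. If $r\geq4$, then $|4\delta|>1$, so it has at most one point with $|\beta-2\delta|\leq1$. Counting in these two closed discs contradicts (\ref{extra}) again. Hence $r=2$.

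Let $r=3$. Every fiber has at least $p-3$ points in $D_0$ and at most one in $D_1$. This is impossible for $p\geq5$. For $p=4$ it forces $\Sigma$ to contain no special point, and then $\delta=\pm2/(3(2j+1))$ by (\ref{mean}). We have shown that $6\delta\in\zz$ in this case. So $j=0$, and (i) holds. Claim 1 is proved.

\smallskip
{\bf Claim 2.} {\it If $p\geq4$, then $2\delta\notin\zz$.}

\smallskip
Suppose the contrary. We may assume $\delta>0$.

Let $\var=0$. Then (\ref{mean}) gives $\var_+=1$, $\delta=\frac12$, $j=1$ and
$$k=q+1+\var_0+(2q+1)\var_-.$$
The unique fiber contains the mirror image $1-k$ of the point $k$. So $k\neq q+1$, and
$$R(1-k)=\pm\frac{(k-q-1)^k(2k-1)^q}{(k-1)^p}$$
is not an integer. If $\var_0=1$, the fiber also contains $1$; but $R(1)$ is an integer. Otherwise $\var_-=1$ and $k=3q+2$, and the fiber contains $q+1$. But $R(q+1)$ and $R(1-k)$ have different reduced denominators, $(q+1)^p$ and $(3q+1)^p$.

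Let $\var=1$. Then $|\Sigma|\leq2|\Sigma|\delta<4p/3$ by (\ref{mean}), so $j=0$. The fiber $\Sigma_1$ contains no integer $\beta$. Indeed, the equality $(\beta+q)^k(\beta-k)^q=\beta^p$ would make $\beta+q$ and $\beta-k$ coprime, and hence nonzero $p$-th powers up to sign. Two such numbers cannot differ by $p$. Therefore $\Sigma$ contains no special point, and $\Sigma=\Sigma_1$.

Now (\ref{mean}) gives $\delta=\frac12$ and $q=7k-6$, so $k\geq2$ and $q\geq4k$. The polynomial $T=\beta^p(R-1)$ is even or odd about $\frac12$. However, in the usual absolute value,
$$|T(1)|\leq1+(q+1)^k(k-1)^q\leq1+q^kk^q\exp(k/q-q/k)<q^kk^q=|T(0)|.$$
Claim 2 is proved.

\smallskip
It remains to treat $(k,q)=(2,1)$. Let $I=\Sigma\cap\{-1,-\frac23,0,2\}$. If $j=0$, then minimality gives (ii). Let $j\geq1$. Then the mirror image of each point of $I$ lies in a generic fiber. By Claim 1, the number $3j+|I|$ divides $24\var_+-12\var_--8\var$. This leaves ten possibilities:
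$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
I&\{-\frac23\}&\{-1\}&\{2\}&\{-1,-\frac23\}&\{-1,0,2\}\\
(j,\delta)&(1,-\frac16)&(1,-\frac14)&(1,\frac12)&(1,-\frac13)&(1,\frac16)\\ \hline
I&\{-\frac23,0\}&\{-1,-\frac23\}&\{0,2\}&\{-1,0,2\}&\{-\frac23,2\}\\
(j,\delta)&(2,-\frac1{12})&(6,-\frac1{12})&(2,\frac14)&(3,\frac1{12})&(2,\frac16)
\end{array}$$
The first two entries give (iii) and (iv), since $R(\frac13)=-80$ and $R(\frac12)=-27$. In the third and the fourth, the mirror image of $2$, respectively $-\frac23$, is a special point. In the fifth, the mirror images $\frac13$ and $\frac43$ of $0$ and $-1$ lie in different fibers.

In the five lower entries $\Sigma$ contains $\frac12,\frac12,\frac12,\frac16,1$ respectively. Take $\ell=7,7,7,5,5$. Then $\Sigma$ contains a fiber (\ref{cubfib}) with $\ell$-adic absolute value $|e|>1$. Such a fiber has exactly two points with $|\beta|>1$, and their sum is congruent to $\frac23$ modulo the maximal ideal. Every point with $|\beta|>1$ lies in such a fiber.

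Passing to the other large point of the fiber and then reflecting adds $2\delta-\frac23$ to $\beta$, modulo the maximal ideal. In all five cases this number is an $\ell$-adic unit. Repeating the operation, we get $\ell$ distinct large points of $\Sigma$. The sum of any two of them is large, so they lie in distinct fibers. Thus $j\geq\ell$, contrary to the table.
\end{proof}

\subsection{The list of local models}

We return to the notation of Subsection 4.1. Call $b$ an {\it exceptional flex} if Case II holds, $m=6$, $(q,p)=(1,3)$, and $F_*$ is proportional to $(z_0^2z_2-z_1^3)(z_0^2z_2+80z_1^3)$.

\begin{corollary}\label{clist} Let $k\neq q$. Then one of the following holds:

(a) $\mu_1=0$, and $\Sigma$ is $\{0\}$, $\{q\}$ or $\{0,q\}$;

(b) $\mu_1=0$, $\Sigma=\{0,p\}$ and $k<q$;

(c) $\mu_1=0$, $k=2q$, and $\Sigma$ is the configuration (iv);

(d) $\mu_1>0$, $k<q$ and $a<0$;

(e) $b$ is an exceptional flex.

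\noindent In particular, if $\rho>q$, then $k\leq q$.
\end{corollary}

\begin{proof} If $\Sigma$ contains no fiber, then $\mu_1=0$ and $|\Sigma|\leq2$. The sets $\{p\}$ and $\{q,p\}$ would give $m\leq2$, by Lemma \ref{lnewt}, Statement 1). By Statement 3) we get (a) or (b).

Let $\Sigma$ contain a fiber. For given $(k,q)$ the values of $\delta$ in Theorem \ref{tconf} are distinct. They do not lie in $\frac12\zz$, unlike those of configurations of special points. So $\Sigma$ is minimal, and all its points have the same multiplicity. In particular,
\begin{equation}\label{mmu} m=\mu_1(|\Sigma|+2)\quad\text{if }\mu_1>0.\end{equation}
Two configurations contain $\alpha=p$ but not $\alpha=0$ and would give $m=4$, by Lemma \ref{lnewt}: the last one in (ii), and the image of (iv) with $k<q$. So if $\mu_1=0$, we get (c).

Let $\mu_1>0$. We have $a=k-q-3h\delta$. If $k>q$, then $\delta<0$ in all the remaining configurations, and so $a>0$. Whenever $a\geq0$, (\ref{mu1}) and (\ref{mmu}) give Case II, $\mu_1=h=1$ and $|\Sigma|\geq3$. So $\Sigma$ is (iii) or its image with $k<q$. The image has $a=-\frac32$. This leaves (d) and (e).
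\end{proof}

\section{Local inequalities}

\begin{definition} A point $b\in\Gamma$ is {\it heavy} if $2\kappa>a$, or equivalently, if $2S>\rho+k$. It is {\it light} if $k=1$, $\rho\geq0$ and $S\geq\frac{n-2}{n-1}\,\rho$.
\end{definition}

\begin{proposition}\label{ploc} Let $b$ be neither heavy nor an exceptional flex. Then $b$ is light and satisfies the hypotheses of Lemma \ref{llight} below. In Case II it has $q=1$.
\end{proposition}

\subsection{Deck transformations and the invariant area form}

We work on the plane with coordinates $(t,\alpha)$, near the {\it axis} $t=0$. Let $D$ be the union of the graphs of the bounded roots. Near a point of the axis it is the curve $f=0$ with the axis removed.

\begin{lemma}\label{ldeck} Let $\alpha^0,\alpha^1\in\cc$ and $\theta,s\in\cc^*$ satisfy
\begin{equation}\label{deck}\theta^l(\alpha^1-l)=s(\alpha^0-l)\quad\text{for }l=0,q,p.\end{equation}
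Then there is a unique germ of biholomorphism $\iota$ sending $(0,\alpha^0)$ to $(0,\alpha^1)$ such that $[\pi\circ\iota]=[\pi]$ and $t\circ\iota=t\,(\theta+o(1))$. It preserves $D$ and the axis. Its restriction to the axis preserves $R$.
\end{lemma}

\begin{proof} Divide the three components of the equation $\pi(\tilde\theta t,\tilde\alpha)=\tilde s\,\pi(t,\alpha)$ by $1,t^q,t^p$. The resulting system is holomorphic, and at $t=0$ it has the form (\ref{deck}). Its Jacobian in $(\tilde\theta,\tilde\alpha,\tilde s)$ is a nonzero multiple of the determinant with rows $\big(1,\ \alpha^1-l,\ l(\alpha^1-l)\big)$. This is the Vandermonde determinant of $0,q,p$, up to sign. The Implicit Function Theorem applies.
\end{proof}

We use three kinds of solutions of (\ref{deck}).

-- The points $\alpha^0,\alpha^1$ lie in one fiber. Suitable $\theta$ and $s$ then exist.

-- $\alpha^0=\alpha^1=0$, and $\theta$ is a primitive $k$-th root of unity. We denote this germ by $\iota_0$. Its multiplier on the axis is $\theta^q$.

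-- $\alpha^0=\alpha^1=q$, and $\theta$ is a primitive $p$-th root of unity. We denote this germ by $\iota_q$. Its multiplier on the axis is $\theta^{-q}$.

\smallskip
Let Case I hold, and let $a\geq0$. Pull back the multivalued form $F^{-3/m}(z_0\,dz_1\wedge dz_2+\text{cyclic})$ from $\cp^2$. Up to a constant we get
$$\Omega=t^2\det(\gamma,\gamma',\gamma'')\,f^{-3/m}\,dt\wedge d\alpha.$$
The single-valued form $\Omega^{2m}$ is invariant under all germs $\iota$. It is also invariant under $\sigma$, since $f\circ\sigma=\pm f$. We say briefly that these maps preserve $\Omega$.

The two highest coefficients of $f$ in $\alpha$ are $F(\gamma)$ and $-t\,dF(\gamma)/dt$. So $\ord F(\gamma)=m\rho$. All the roots are bounded, by Lemma \ref{lunb}. Therefore, up to a nonvanishing factor,
\begin{equation}\label{omega}\Omega=t^{a}\prod_i(\alpha-\alpha_i(t))^{-3/m}\,\frac{dt}t\wedge d\alpha.\end{equation}

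\subsection{Light points}

\begin{lemma}\label{llight} Let $a\geq0$. Assume that either $k=q$, or $\Sigma$ is $\{0\}$ or $\{0,q\}$. Then either $\rho=q$ and $S\geq\rho$, or for some divisor $N$ of $n$
\begin{equation}\label{prog}\rho=q\Big(1-\frac1N\Big),\qquad\Sigma=\Big\{\frac{2qi}N:\ 0\leq i<N\Big\},\qquad S\geq\frac{n-2}{n-1}\,\rho.\end{equation}
\end{lemma}

\begin{proof} All the roots are bounded, so $\kappa\geq0$. If $\rho=q$, this gives $S\geq\rho$.

Otherwise, if $k=q$, then $\eta=2q-2\rho>0$, and the fibers are the pairs $\{\alpha,2q-\alpha\}$. Let $\mu(\alpha)$ be the multiplicity of $\alpha$ in $\Sigma$. Then $\mu(\alpha)=\mu(2\rho-\alpha)$, and $\mu(\alpha)=\mu(2q-\alpha)$ for $\alpha\neq0,2q$. Hence $\mu(\alpha+\eta)=\mu(\alpha)$ unless $\alpha+\eta$ is $0$ or $2q$. Since $\mu$ has finite nonempty support, $\eta=2q/N$ for an integer $N$, and $\Sigma$ is as in (\ref{prog}), with constant multiplicity $n/N$. The sets $\{0\}$ and $\{0,q\}$ have this form for every $k$, with $N=1$ and $N=2$.

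By Lemma \ref{lnewt}, Statement 2), the roots of the cluster at $0$ differ by $O(t^q)$. Every other cluster is obtained from it by a composition of $\sigma$ and of the germs $\iota$. These maps preserve orders of contact. So $\kappa\geq q(n/N-1)/(n-1)$, which is the inequality in (\ref{prog}).
\end{proof}

\subsection{Unipotent symmetries and heavy points}

A germ of biholomorphism $G$ with unipotent linear part is the exponential of a unique formal vector field $\log G$ with nilpotent linear part. Every jet of $G^j$ is polynomial in $j$. Hence $\log G$ preserves every curve and every meromorphic form that $G$ preserves.

\begin{lemma}\label{lvf} Let Case I hold, $a\geq0$ and $|\Sigma|\leq2$. Let $G$ be a unipotent germ at a point $(0,\alpha^0)$, $\alpha^0\in\Sigma$, that preserves $D$, $\Omega$ and the axis. Suppose that
$$\xi=\log G=t^e(A\,\partial_\alpha+B\,t\partial_t),\qquad e\geq0,$$
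where $A(0,\alpha)$ vanishes at $\alpha^0$ to order at most two. Then $b$ is heavy.
\end{lemma}

\begin{proof} The cluster at $\alpha^0$ has $N=m/|\Sigma|\geq3$ roots. Let $\alpha_1$ be one of them, and let $\la>0$ be the least order of their differences. We allow fractional powers of $t$ and put
$$\alpha=\alpha_1(t)+v,\qquad v=t^\la y.$$

The field $\xi$ is tangent to $v=0$. So it is a sum of monomials $t^iv^{j+1}\partial_v$ and $t^iv^j\,t\partial_t$ with $i\geq e$, $j\geq0$. By unipotency $(i,j)\neq(0,0)$. By hypothesis, a monomial of the first kind with $i=e$, $j\leq1$ is present. In the coordinates $(t,y)$ a monomial has order $i+j\la$ in $t$, and its $y$-component has degree at most $j+1$. Therefore
$$\xi=t^\nu\big(U(y)\partial_y+V(y)\,t\partial_t\big)+o(t^\nu),\qquad0<\nu\leq e+\la,$$
with polynomials $(U,V)\neq(0,0)$. Here $\deg U\leq2$, and $\deg U=2$ only if $\nu\geq\la$.

By (\ref{omega}),
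$$\Omega=t^\omega\,\Psi(y)^{-3/m}(\mathrm{const}+o(1))\frac{dt}t\wedge dy,\qquad\omega=a+\la\Big(1-\frac{3N}m\Big).$$
The polynomial $\Psi$ has degree $N$ and at least two distinct zeros. Invariance of $\Omega$ gives
\begin{equation}\label{div} U'-\frac3m\,U\,\frac{\Psi'}\Psi+(\omega+\nu)V=0.\end{equation}

Case $\omega<0$. If $N=m$, then $2\kappa\geq2\la>a$. If $N=m/2$, then $m\geq6$ and $\la>2a$, so $2\kappa\geq\frac{m-2}{m-1}\la>a$.

Case $\omega\geq0$. Then $U\neq0$ by (\ref{div}), and $U$ vanishes at all zeros of $\Psi$. Hence $\Psi$ has exactly two distinct zeros, they are simple zeros of $U$, and $\nu\geq\la$. One of them, $y_1$, has multiplicity $n_1$ with $2\leq n_1\leq m/2$. (If $N=m$, the two zeros are exchanged by $\sigma$, and $n_1=m/2$.) At $y_1$, equation (\ref{div}) gives
$$\Big(1-\frac{3n_1}m\Big)U'(y_1)+(\omega+\nu)V(y_1)=0.$$
Take two roots with $y\to y_1$, and let $\la'>0$ be the order of their difference in the coordinate $y$. Both are integral curves of $\xi$. Subtracting their differential equations gives $\la'V(y_1)=U'(y_1)$. Hence $3n_1>m$, and
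$$\la'=\frac{m(\omega+\nu)}{3n_1-m}.$$
This holds for the $n_1(n_1-1)$ ordered pairs of these roots, and for their $\sigma$-images, which are different pairs. We have
$$2n_1(n_1-1)-(m-2)(3n_1-m)=(m-2n_1)(m-2-n_1)\geq0.$$
So the orders $\la'$ contribute at least $\frac{m-2}{m-1}(\omega+\nu)\geq\frac34(\omega+\la)$ to $\kappa$, in addition to the contribution of $\la$.

If $N=m/2$, then $\omega+\la>a$. If $N=m$, then $\omega+\la=a-\la$ and $\kappa\geq\la+\frac34(a-\la)$. In both cases $\kappa>\frac34a$.
\end{proof}

\begin{lemma}\label{lgcd} Let Case I hold, $a\geq0$ and $h>1$. Then $b$ is heavy.
\end{lemma}

\begin{proof} Let $\zeta$ be a primitive $h$-th root of unity, and let $Z(t,\alpha)=(\zeta t,\alpha)$. Since $t$ is a parameter on the normalization,
$$\varphi(\zeta t)-\varphi(t)=\var t^{p+e}+\dots,\qquad\var\neq0,\quad e>0.$$
Lemma \ref{ldeck} with $\alpha^0=\alpha^1$ and $\theta=\zeta^{-1}$ gives a map $\iota$ defined along the whole axis. The map $H=\iota\circ Z$ satisfies $[\pi\circ H]=[\pi\circ Z]$. It has the form $(t,\alpha)\mapsto(t(1+\tau),\alpha+\eta)$ with $\tau,\eta=O(t^e)$.

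Let us linearize this equation, writing the projective factor as $1+s$. Modulo $t^{e+1}$, the expression $\eta+(l\tau-s)(\alpha-l)$ vanishes for $l=0,q$ and equals $\var t^e(\alpha-p-e)$ for $l=p$. It is a quadratic polynomial in $l$, and its value at $l=\alpha$ is $\eta$. Hence
\begin{equation}\label{eta}\eta=\frac{\var t^e}{pk}\,\alpha(\alpha-q)(\alpha-p-e)+O(t^{e+1}).\end{equation}

Consider the commutator
$$G=\sigma\iota\sigma\iota^{-1}=\sigma H\tilde\sigma H^{-1},\qquad\tilde\sigma(t,\alpha)=(t,\,2\rho(\zeta t)-\alpha).$$
It preserves $D$ and $\Omega$. Let $e'>0$ be the minimum of $e$ and $\ord(\rho(\zeta t)-\rho(t))$. Then $\log G=t^{e'}(A\partial_\alpha+Bt\partial_t)$.

If $e'<e$, then $A(0,\alpha)$ is a nonzero constant. If $e'=e$, then it is a constant plus a nonzero multiple of the even part, about $\rho$, of the cubic in (\ref{eta}). The coefficient of $(\alpha-\rho)^2$ in that cubic is $3\rho-q-p-e=-a-e\neq0$. So in both cases $A(0,\alpha)$ is a nonzero polynomial of degree at most two. It vanishes on $\Sigma$, since $\log G$ is tangent to $D$. Hence $|\Sigma|\leq2$, and Lemma \ref{lvf} applies.
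\end{proof}

\begin{lemma}\label{lcomm} Let Case I hold, $a\geq0$, $h=1$ and $k\geq2$. If $\Sigma$ is $\{0\}$, $\{q\}$ or $\{0,q\}$, then $b$ is heavy.
\end{lemma}

\begin{proof} The multipliers of $\iota_0$ and $\iota_q$ on the axis differ from $1$. Both germs preserve $R$ there. So by (\ref{logR}) they are linear in coordinates $u+c_0u^2+\dots$ and $u+c_qu^2+\dots$ respectively, where $u=\alpha$ for $\iota_0$, $u=\alpha-q$ for $\iota_q$, and
$$c_0=\frac1q+\frac1p,\qquad c_q=\frac1k-\frac1q.$$

Suppose that two germs of one variable have multipliers different from $1$, and that they are linear in coordinates $u+cu^2+\dots$ and $u+\tilde cu^2+\dots$ with $c\neq\tilde c$. Then their commutator is $u+\hat cu^2+\dots$ with $\hat c\neq0$. Indeed, modulo $u^3$ they are rotations with different centers in the coordinate $1/u$.

In the three cases take
$$G=[\iota_0,\sigma],\qquad G=[\iota_q,\sigma],\qquad G=[\iota_0,\sigma\iota_q\sigma].$$
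The pairs $(c,\tilde c)$ are $(c_0,0)$, $(c_q,0)$ and $(c_0,-c_q)$. In each pair the two numbers differ, since $k\neq q$. The germ $G$ is unipotent, being a commutator of germs with triangular linear parts. It satisfies the hypotheses of Lemma \ref{lvf} with $e=0$.
\end{proof}

\begin{lemma}\label{lspor} Case (c) of Corollary \ref{clist} does not occur with $h=1$.
\end{lemma}

\begin{proof} Here $(k,q)=(2,1)$, $a=\frac74$, and Case I holds. There are four clusters, each of $m/4\geq2$ roots. In the coordinate $\beta=\alpha-1$ the fiber $\Sigma_{-27}$ consists of $\frac12$ and of the points $\beta_\pm=(-7\pm3\sqrt{-7})/28$. The latter are exchanged by $\sigma$. The germ $\iota$ sending $\beta_+$ to $\beta_-$ has
$$\theta=\frac{\beta_+(\beta_-+1)}{\beta_-(\beta_++1)}=\frac{-3-\sqrt{-7}}4.$$
This is not a root of unity, since its trace is $-\frac32$.

The germ $\sigma\iota$ fixes $\beta_+$. Let $\chi$ be its multiplier on the axis. It preserves $\Omega$, so by (\ref{omega}) the number $\theta^{7/4}\chi^{1/4}$ is a root of unity. It also permutes the roots of the cluster. Let $\la>0$ be the least order of their differences. The finite set of leading coefficients of the differences of order $\la$ is invariant under multiplication by $\chi\theta^{-\la}$. So this number is a root of unity too. Then so is $\theta^{7+\la}$, a contradiction.
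\end{proof}

\begin{proof}[Proof of Proposition \ref{ploc}] If $a<0$, then $\kappa\geq a/3>a/2$ by Lemma \ref{lunb}, and $b$ is heavy. So $a\geq0$. Then $h=1$, by (\ref{mu1}) in Case II and by Lemma \ref{lgcd} in Case I.

If $k=q$, then $k=q=1$, and $b$ is light by Lemma \ref{llight}.

Let $k\neq q$. Cases (c)--(e) of Corollary \ref{clist} are now excluded. So $\mu_1=0$, and Case I holds. In case (b) we have $a=(q-k)/2$, and Lemma \ref{lnewt} gives $2\kappa\geq\frac{m-2}{m-1}(q-k)>a$; so $b$ would be heavy. In case (a) we have $k=1$, by Lemma \ref{lcomm}. Then $\Sigma\neq\{q\}$, since otherwise $a=k-q<0$. So $b$ is light by Lemma \ref{llight}.
\end{proof}

\begin{lemma}\label{lheavy} At a heavy point $\frac43S>\rho+k-\frac p3$.
\end{lemma}

\begin{proof} If $\rho\leq q$, then $\frac43S>\frac23(\rho+k)\geq\rho+k-\frac p3$. If $\rho>q$, then $k\leq q$ by Corollary \ref{clist}, and $a<0$. Hence $\kappa\geq a/3$, that is, $S\geq\rho+\frac13(k-q)$. So the difference between the two sides is at least $\frac19(3\rho-q-2k)>0$.
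\end{proof}

\section{The global count. Proof of Theorem \ref{tdual}}

\subsection{There exists an exceptional flex}

Suppose the contrary. Then every point is heavy or light. At light points $2S\geq\rho+k-1$, since $n\geq3$. At heavy points $2S>(\rho+k-1)+1$. If there were two heavy points, summation and (\ref{sums}) would give $2d^*>2d^*+2g$. So there is at most one heavy point.

\smallskip
{\bf Case II.} All points, except possibly one point $b$, have $q=k=1$. Adding the two formulas (\ref{pluck}) gives $p_b-2=d+d^*+4g-4$. Since $p_b\leq d$, we get $d^*\leq2$, a contradiction.

\smallskip
{\bf Case I, one heavy point $b$.} Now $n=m\geq5$, so at light points $\frac43S\geq\rho+k-1$. By Lemma \ref{lheavy}, (\ref{sums}) and the inequality $p_b\leq d^*$,
$$\frac43d^*>(2d^*+2g-2)+1-\frac{d^*}3.$$
Thus $d^*<3$, a contradiction.

\smallskip
{\bf Case I, no heavy point.} Summation gives
$$d^*\geq\frac{m-2}{m-1}\,(2d^*+2g-2).$$
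Since $d^*\geq3$ and $m\geq5$, this forces $d^*=3$, $m=5$, $g=0$, and $S=\frac34\rho$ at every point. Then $\sum\rho=4$, by (\ref{sums}). By Lemma \ref{llight}, every point with $\rho\neq0$ has $N=5$, $k=q=1$ and $\rho=\frac45$. So there are five such points. At each of them
$$F_*=\mathrm{const}\cdot z_0(z_0z_2-cz_1^2)(z_0z_2-\tilde cz_1^2),\qquad c\neq\tilde c,$$
so $X$ has a tacnode there.

These five points of the plane are distinct. Indeed, two branches of $\gamma$ through one point would contribute at least $4$ to $d^*$. Hence the sum of the $\delta$-invariants of the singular points of $X$ is at least $10$. For a reduced quintic this sum is at most $10$, with equality only for five lines. But a union of lines has no tacnode. This is the last contradiction.

\subsection{The exceptional pair}

We now know that $m=6$, $\gamma\subset X$, and $\gamma$ has an exceptional flex. By Corollary \ref{clist}, every point of $\Gamma$ with $k>q$ is an exceptional flex, since $\mu_1>0$ in Case II.

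At such a point $X$ has a second smooth branch. It has an inflection point with the same tangent line, and it meets $\gamma$ with index three. This branch does not belong to $\gamma$: otherwise it would also be an exceptional flex, with the constant $-1/80$ in place of $-80$. So it belongs to another component $X'$ of $X$. Both $\gamma$ and $X'$ have an inflection point. Hence both are cubics, and $X=\gamma\cup X'$.

Each flex of $\gamma$ contributes three to the intersection number $\gamma\cdot X'=9$. So $\gamma$ has at most three flexes, and it is singular.

Suppose that $\gamma$ is nodal. Then it has three flexes, and $X'$ does not pass through the node. At a branch of the node $F_*$ is proportional to $z_0^3z_1(z_0z_2-z_1^2)$. The limits of the roots are then $0,0,0,1$, which are not symmetric. This is impossible.

Thus $\gamma$ is cuspidal: $\gamma=\{z_0^2z_2=z_1^3\}$. At the cusp, Theorem \ref{tconf} and (\ref{mmu}) leave two possibilities. Either $\Sigma=\Sigma_1$ and $\mu_1=2$, or $\Sigma$ is the image of the configuration (iii). In both cases $X'$ has a cusp at the same point as $\gamma$, with the same tangent line. It also shares with $\gamma$ the flex and the tangent line there. Therefore $X'=\{z_0^2z_2=cz_1^3\}$, and $c=-80$ by the definition of exceptional flex. Theorem \ref{tdual} is proved, and with it Theorem \ref{tmain}.\hfill$\Box$

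\end{document}
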